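\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^N}
\newcommand{\Res}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}

\title[Nonlocal Sobolev inequality]
{A short proof of the quantitative stability of a nonlocal Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Piccione, Yang and Zhao on the nonlocal Sobolev inequality states that, for $3\le N<6-\mu$, every function $u$ close to a sum of $\kappa$ weakly interacting bubbles satisfies
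\[
\Big\|\nabla u-\sum_{i=1}^{\kappa}\nabla W[\xi_i,\lambda_i]\Big\|_{L^2}\le
C\Big\|\Delta u+\big(|x|^{-\mu}\ast|u|^{2^*_\mu}\big)|u|^{2^*_\mu-2}u\Big\|_{(\mathcal D^{1,2}(\R^N))^{-1}}
\]
for suitable $\xi_i$ and $\lambda_i$. We give a short, self-contained proof, valid for all $N\ge3$ and $0<\mu<\min\{N,4\}$. The linearized operator is inverted by writing it as a product of one-bubble operators, and the interaction of the bubbles is read off from a single pointwise limit. The proof uses no cut-off functions, no bubble trees and no induction on the bubbles.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The classical Sobolev inequality}
Let $N\ge3$ and $2^*=\frac{2N}{N-2}$, and let $\mathcal D^{1,2}(\R^N)$ be the completion of $C_c^\infty(\R^N)$ in the norm $\|\nabla u\|_{L^2}$. The extremals of the Sobolev inequality
\[
S\|u\|_{L^{2^*}}^2\le\|\nabla u\|_{L^2}^2
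\]
are the multiples of the Aubin--Talenti bubbles \cite{Ta76}. Struwe \cite{St84} showed that a nonnegative function of bounded energy which almost solves $\Delta u+u^{2^*-1}=0$ is close to a sum of bubbles. Ciraolo, Figalli and Maggi \cite{CFM18} bounded the distance linearly by the error in the equation in the case of one bubble. Figalli and Glaudo \cite{FG20} did so for several bubbles when $N\le5$, and showed that the linear bound fails for $N\ge6$. The optimal rates for $N\ge 6$ are due to Deng, Sun and Wei \cite{DSW}. Chen, Kim and Wei \cite{CKW} extended these results to all fractional orders.

\subsection{The Hardy--Littlewood--Sobolev inequality}
We need only the diagonal case of this inequality, without its sharp constant, and the classical formula for the Riesz potential of its extremal; see \cite{Lieb83,LL,FL12}.

\begin{proposition}\label{HLS}
Let $0<\mu<N$ and $r=\frac{2N}{2N-\mu}$. Then the bilinear form
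\[
D(\varphi,\psi):=\int_{\R^N}\int_{\R^N}\frac{\varphi(x)\psi(y)}{|x-y|^\mu}\,dx\,dy
\]
is bounded on $L^r(\R^N)\times L^r(\R^N)$. Moreover,
\begin{equation}\label{riesz}
|x|^{-\mu}\ast(1+|x|^2)^{-\frac{2N-\mu}{2}}=c_\mu(1+|x|^2)^{-\frac\mu2},
\qquad c_\mu=\frac{\pi^{N/2}\,\Gamma(\frac{N-\mu}2)}{\Gamma(N-\frac\mu2)}.
\end{equation}
\end{proposition}

\subsection{The nonlocal Sobolev inequality}
Put $2^*_\mu=\frac{2N-\mu}{N-2}$. The two inequalities above combine to give
\[
S_{HL}\,D\big(|u|^{2^*_\mu},|u|^{2^*_\mu}\big)^{1/2^*_\mu}\le\|\nabla u\|_{L^2}^2,
\]
whose Euler--Lagrange equation is
\begin{equation}\label{EL}
\Delta u+\big(|x|^{-\mu}\ast|u|^{2^*_\mu}\big)|u|^{2^*_\mu-2}u=0\quad\text{in }\R^N .
\end{equation}
Let $\Res(u)$ denote the norm of the left-hand side of \eqref{EL} in the dual of $\mathcal D^{1,2}(\R^N)$. By \eqref{riesz}, the equation is solved by the \emph{bubbles}
\[
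W[\xi,\lambda](x)=\alpha\Big(\frac{\lambda}{1+\lambda^2|x-\xi|^2}\Big)^{\frac{N-2}2},\qquad \xi\in\R^N,\ \lambda>0,
\]
where $\alpha>0$ is determined by $c_\mu\alpha^{2(2^*_\mu-1)}=N(N-2)$.

\begin{definition}[\cite{FG20,DSW}]
For a family of bubbles $W_i=W[\xi_i,\lambda_i]$, $1\le i\le\kappa$, set
\[
Q_{ij}=\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\lambda_i\lambda_j|\xi_i-\xi_j|^2\Big)^{-\frac{N-2}2},
\qquad Q=\max_{i\ne j}Q_{ij}.
\]
The family is called $\delta$-interacting if $Q<\delta$.
\end{definition}

We prove the following theorem.

\begin{theorem}\label{main}
Let $N\ge3$, $0<\mu<\min\{N,4\}$ and $\kappa\ge2$. There are $\delta,C>0$, depending only on $N$, $\mu$ and $\kappa$, with the following property. If $u\in\mathcal D^{1,2}(\R^N)$ satisfies
\begin{equation}\label{hyp}
\Big\|\nabla u-\sum_{i=1}^\kappa\nabla\widetilde W_i\Big\|_{L^2}\le\delta
\quad\text{for some $\delta$-interacting family of bubbles }(\widetilde W_i)_{1\le i\le\kappa},
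\end{equation}
then there are bubbles $W_1,\dots,W_\kappa$, with interaction $Q$, such that
\begin{equation}\label{concl}
\Big\|\nabla u-\sum_{i=1}^\kappa\nabla W_i\Big\|_{L^2}+Q^{\min\{1,\frac{\mu}{N-2}\}}\le C\,\Res(u).
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of Piccione, Yang and Zhao \cite[Theorem 1.7]{PYZ} is the bound for the first term in \eqref{concl} when $0<\mu<N$ and $3\le N<6-\mu$. These conditions force $\mu<3$, so Theorem \ref{main} contains it. The dependence of the constants on $\mu$ is not displayed in \cite{PYZ}, but it cannot be dropped. Indeed, for $N=3$ we have $\alpha\to0$ as $\mu\to3$, so a $\delta$ independent of $\mu$ would admit $u=0$.
\end{remark}

The statement of Theorem \ref{main} is not new. Liu, Zhang and Zou \cite{LZZ} treated $N=3$, $\frac52<\mu<3$, and Yang and Zhao \cite{YZ} studied $N\ge6-\mu$. Lu, Yang and Zhao \cite{LYZ} covered $\mu\le4$ and its fractional analogue. Dai, Hu and Peng \cite{DHP} found the sharp rate for all $0<\mu<N$. Our contribution is the proof.

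We keep the usual outline, which goes back to Bahri \cite{Ba89} and to \cite{FG20,DSW}. One chooses a closest sum of bubbles, inverts the linearized operator, and controls $Q$ by testing the equation with a dilation of a suitably concentrated bubble. In \cite{FG20,PYZ} this is done with bump functions that isolate the bubbles, with extra coefficients in front of the bubbles, and with an induction over the scales. In \cite{CKW} a blow-up argument replaces the bump functions. The proof closest to ours is that of \cite{DHP}, which also works in the energy norm. The splitting \eqref{split} below, the pointwise bound in Step 1 of Subsection \ref{ss52} and the power of $Q$ in \eqref{concl} all appear there. That proof, which covers a wider range, organizes the bubbles into trees, develops a projected linear theory, and expands the interaction integrals in each tree configuration. Here each of the three steps is done by a short, soft argument.

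\begin{enumerate}
\item The closest sum is weakly interacting because of its energy. Its parameters need not be matched with the given ones, as they are in the construction from \cite{BC88} used in \cite{DHP}.
\item Up to a small error and the projections on the kernels, the linearized operator is the \emph{product} of the one-bubble operators; see \eqref{product}. Its invertibility is then immediate. The fact behind this, that compact operators attached to distant centres decouple, is familiar from Schr\"odinger operators with distant wells (see for instance \cite{KS79}).
\item Seen from one well chosen bubble, every other bubble divided by $Q$ tends almost everywhere to a constant. The upper bound for the interaction turns this into weak convergence, which gives the lower bound. No remainder integral has to be estimated, and towers and clusters need not be distinguished.
\end{enumerate}

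No result of the stability papers above is used. We also include a proof of the nondegeneracy of the bubble, a theorem of Li, Liu, Tang and Xu \cite{LLTX}.

Section \ref{s2} contains two elementary facts on sums of bubbles, and Section \ref{s3} the spectrum at one bubble. In Section \ref{s4} we deduce Theorem \ref{main} from two propositions, which are proved in Section \ref{s5}.

\medskip
\textbf{Notations.} We write $H=\mathcal D^{1,2}(\R^N)$ and $\langle v,w\rangle=\int\nabla v\cdot\nabla w$. The symbol $\|\cdot\|$ is the norm of $H$ or the operator norm on $H$, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. We set
\[
q=2^*,\qquad p=2^*_\mu,\qquad a=q-p=\frac{\mu}{N-2},\qquad\theta=\min\{1,a\}.
\]
The assumption on $\mu$ says exactly that $p>2$ and $0<a<p$. We put $W=W[0,1]$ and $\sigma=\sum_{i=1}^\kappa W_i$. By \eqref{riesz}, there is $\beta=\beta(N,\mu)>0$ such that every bubble satisfies
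\begin{equation}\label{pot}
|x|^{-\mu}\ast W_i^p=\beta W_i^a,\qquad -\Delta W_i=\beta W_i^{q-1}.
\end{equation}
We write $X\lesssim Y$ for $X\le CY$. When we work along a sequence we omit its index $n$. Then $o(1)$ refers to $n\to\infty$, and $X\lesssim Y$ is meant for large $n$, with $C$ independent of $n$.

\section{Quantitative estimates for sums of bubbles}\label{s2}

The maps $g_{\xi,\lambda}v=\lambda^{\frac{N-2}2}v(\lambda(\cdot-\xi))$ form a group of unitary operators on $H$. They preserve the $L^q$ norm, equation \eqref{EL}, the numbers $Q_{ij}$ and the ratios $\lambda_i/\lambda_j$. With $g_i=g_{\xi_i,\lambda_i}$ we have $W_i=g_iW$, so applying $g_i^{-1}$ normalizes $W_i$ to $W$. In this normalization, put $z_j=(\xi_j,\lambda_j^{-1})\in\R^{N+1}$. The definitions then read
\begin{equation}\label{frame}
Q_{ij}=\big(\lambda_j(1+|z_j|^2)\big)^{-\frac{N-2}2},\qquad
W_j(x)=\alpha\,Q_{ij}\Big(\frac{1+|z_j|^2}{|z_j-(x,0)|^2}\Big)^{\frac{N-2}2}.
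\end{equation}

Still in this normalization, $Q_{ij}\to0$ means that $(\xi_j,\lambda_j)$ leaves every compact subset of $\R^N\times(0,\infty)$. In that case $g_jv\rightharpoonup0$ for all $v\in H$, as one checks on $C_c^\infty(\R^N)$. On the other hand, $\langle W,W_j\rangle=\beta\int W^{q-1}W_j$ is a positive continuous function of $(\xi_j,\lambda_j)$. Hence, along any sequence,
\begin{equation}\label{equiv}
Q_{ij}\to0\iff g_i^{-1}g_j\to0\text{ weakly}\iff\langle W_i,W_j\rangle\to0 .
\end{equation}

Let $M(x)\ge m(x)$ be the two largest of the numbers $W_1(x),\dots,W_\kappa(x)$. Since $M\le\sigma\le M+\kappa m$, the mean value theorem gives
\begin{equation}\label{mvt}
0\le\sigma^s-M^s\lesssim M^{s-1}m\qquad\text{for every }s>0.
\end{equation}
The next estimate is standard; compare \cite[Proposition B.2]{FG20}.

\begin{proposition}\label{integrals}
If $0<2t<s\le q$, then $\|M^{s-t}m^t\|_{q/s}\lesssim Q^t$. If in addition $t\le1$, then
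\begin{equation}\label{powers}
\Big\|\sigma^s-\sum_{j}W_j^s\Big\|_{q/s}\lesssim Q^t .
\end{equation}
The constants do not depend on the bubbles.
\end{proposition}

\begin{proof}
For the first claim it suffices to bound $W_i^{s-t}W_j^t$ for $i\ne j$, and we may assume $W_i=W$. Since $1+|z_j|\le1+|x|+|z_j-(x,0)|$, formula \eqref{frame} gives $W_j\lesssim Q\big(1+\frac{1+|x|}{|x-\xi_j|}\big)^{N-2}$. With $b=2Nt/s<N$ we obtain
\[
\int\big(W^{s-t}W_j^t\big)^{q/s}\lesssim Q^{tq/s}\int\Big((1+|x|)^{b-2N}+(1+|x|)^{2b-2N}|x-\xi_j|^{-b}\Big)dx .
\]
By the rearrangement inequality $\int\varphi\psi\le\int\varphi^*\psi^*$ \cite[Theorem 3.4]{LL}, the last integral is largest for $\xi_j=0$. There it is finite because $b<N$.

For the second claim, \eqref{mvt} gives $|\sigma^s-\sum_jW_j^s|\lesssim M^{s-1}m+m^s\lesssim M^{s-t}m^t$.
\end{proof}

Let $\mathcal Z$ be the span of the derivatives of $W[\xi,\lambda]$ with respect to $\lambda$ and $\xi$ at $(0,1)$, namely
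\begin{equation}\label{modes}
Z=\frac{N-2}2\,\frac{1-|x|^2}{1+|x|^2}\,W\qquad\text{and}\qquad\frac{N-2}2\,\frac{2x_l}{1+|x|^2}\,W,\quad1\le l\le N.
\end{equation}
Let $P$ be the orthogonal projection of $H$ onto $\mathcal Z$, and let $P_i=g_iPg_i^{-1}$.

\begin{proposition}\label{closest}
Let $u=u_n$ satisfy \eqref{hyp} with $\delta=\delta_n\to0$. For large $n$ we can write $u=\sigma+\rho$, where $\sigma$ is a sum of $\kappa$ bubbles and
\[
\|\rho\|\to0,\qquad Q\to0,\qquad P_i\rho=0\quad\text{for }1\le i\le\kappa .
\]
\end{proposition}

\begin{proof}
Fix $n$ with $\delta<\|W\|$, and take a minimizing sequence for $\|u-\sigma\|$ among sums of $\kappa$ bubbles. Along a subsequence, each bubble either converges in $H$ to a bubble or tends weakly to zero. Suppose that some are of the second kind. Their sum tends weakly to zero and has norm at least $\|W\|$, because bubbles have positive inner products. The infimum is then at least $\|W\|>\delta$, contradicting \eqref{hyp}. So a minimizer $\sigma$ exists. The remainder $\rho=u-\sigma$ satisfies $\|\rho\|\le\delta$, and differentiation in the parameters gives $P_i\rho=0$.

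Now let $n\to\infty$. We have $\|\sigma-\sum_i\widetilde W_i\|\le2\delta$, and $\|\sum_i\widetilde W_i\|^2\to\kappa\|W\|^2$ by \eqref{equiv}. Therefore
\[
\sum_{i\ne j}\langle W_i,W_j\rangle=\|\sigma\|^2-\kappa\|W\|^2\to0 .
\]
All the terms are positive, so $Q\to0$ by \eqref{equiv}.
\end{proof}

\section{Spectrum of the linearized operator}\label{s3}

Define $G:H\to H$ by $\langle G(u),v\rangle=D(|u|^p,|u|^{p-2}uv)$. Then
\[
\Res(u)=\|u-G(u)\|,\qquad G(W_i)=W_i,\qquad G(g_iu)=g_iG(u).
\]
For $0<s\le q$, the maps $u\mapsto|u|^s$ and $u\mapsto|u|^s\operatorname{sgn}u$ from $L^q$ to $L^{q/s}$ are uniformly continuous on bounded sets. Since $p>2$, Proposition \ref{HLS} and the H\"older and Sobolev inequalities show that $G$ is of class $C^1$, with
\begin{equation}\label{deriv}
\langle G'(u)v,w\rangle=(p-1)D\big(|u|^p,|u|^{p-2}vw\big)+p\,D\big(|u|^{p-2}uv,|u|^{p-2}uw\big),
\end{equation}
and that $G'$ is uniformly continuous on bounded sets. Each $G'(u)$ is self-adjoint. Put $T=G'(W)$ and $T_i=G'(W_i)=g_iTg_i^{-1}$.

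The next statement is the nondegeneracy of the bubble. As in \cite{DPS13,LLTX}, we prove it on the sphere.

\begin{proposition}\label{spectrum}
The operator $T$ is compact, $(I-T)P=0$, and there is $c>0$ such that
\[
\|(I-T+P)v\|\ge c\|v\|\qquad\text{for all }v\in H.
\]
\end{proposition}

\begin{proof}
We use two classical facts; see \cite{FL12}. First, the inverse stereographic projection $\Pi(x)=\frac{(2x,\,1-|x|^2)}{1+|x|^2}$ has Jacobian $J^N$, where $J=\frac2{1+|x|^2}$, and satisfies $|\Pi(x)-\Pi(y)|^2=J(x)J(y)|x-y|^2$. Write $W=\gamma J^{\frac{N-2}2}$ with a constant $\gamma>0$. The substitution $v=W\cdot(\varphi\circ\Pi)$ identifies $H$ with $H^1(\Sp)$, and
\[
\|v\|^2=\gamma^2\int_{\Sp}\Big(|\nabla\varphi|^2+\frac{N(N-2)}4\varphi^2\Big).
\]
Second, by the Funk--Hecke formula, the operator $E$ on $\Sp$ with kernel $|\omega-\omega'|^{-\mu}$ acts on spherical harmonics of degree $\ell$ as multiplication by
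\[
e_\ell=2^{N-\mu}\pi^{N/2}\,\frac{\Gamma(\frac{N-\mu}2)\,\Gamma(\ell+\frac\mu2)}{\Gamma(\frac\mu2)\,\Gamma(\ell+N-\frac\mu2)} .
\]
These numbers are positive, and they decrease because $\mu<N$.

Since $W^p=\gamma^pJ^{N-\mu/2}$, formula \eqref{deriv} becomes $\langle Tv,v\rangle=\gamma^{2p}\int_{\Sp}\big((p-1)e_0\varphi^2+p\,\varphi E\varphi\big)$. So $T$ is diagonal in spherical harmonics, with eigenvalues
\[
\nu_\ell=\gamma^{2p-2}\,\frac{(p-1)e_0+p\,e_\ell}{\ell(\ell+N-1)+N(N-2)/4}.
\]
They decrease strictly to $0$, so $T$ is compact. By \eqref{modes}, $\mathcal Z$ corresponds to the harmonics of degree one. Differentiating $G(W[\xi,\lambda])=W[\xi,\lambda]$ gives $\nu_1=1$. The claim follows with $c=\min\{\nu_0-1,\,1-\nu_2\}$.
\end{proof}

\section{Stability through the Euler--Lagrange equation}\label{s4}

\subsection{Two estimates near a sum of bubbles}
Consider a sequence of families $(W_i)_{1\le i\le\kappa}$ with $Q\to0$, and put
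\[
L=I-G'(\sigma),\qquad f=G(\sigma)-\sigma .
\]
The following two propositions are proved in Section \ref{s5}.

\begin{proposition}\label{linear}
We have $\|P_iL\|\to0$ for every $i$. Moreover, $\|\rho\|\lesssim\|L\rho\|$ for all $\rho\in H$ with $P_1\rho=\dots=P_\kappa\rho=0$.
\end{proposition}

\begin{proposition}\label{interaction}
Along a subsequence there is an index $i$ such that $\|f\|\lesssim Q^\theta\lesssim\|P_if\|$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Suppose that the theorem is false. Then for every $n$ there is $u=u_n$ which satisfies \eqref{hyp} with $\delta=1/n$, and for which no family of bubbles satisfies \eqref{concl} with $C=n$. Write $u=\sigma+\rho$ as in Proposition \ref{closest}, and pass to the subsequence of Proposition \ref{interaction}.

Since $G'$ is uniformly continuous on bounded sets, $u-G(u)=L\rho-f+o(\|\rho\|)$. Thus
\[
\|L\rho-f\|\le\Res(u)+o(\|\rho\|).
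\]
Propositions \ref{linear} and \ref{interaction} now give, in turn,
\begin{align*}
Q^\theta&\lesssim\|P_if\|\le\|L\rho-f\|+\|P_iL\|\,\|\rho\|\le\Res(u)+o(\|\rho\|),\\
\|\rho\|&\lesssim\|L\rho\|\lesssim\|L\rho-f\|+Q^\theta\lesssim\Res(u)+o(\|\rho\|).
\end{align*}
Adding these and absorbing $o(\|\rho\|)$, we get $\|\rho\|+Q^\theta\le C\,\Res(u)$ with $C$ independent of $n$. For large $n$ this contradicts the choice of $u_n$. \qed

\section{Proofs of Propositions \ref{linear} and \ref{interaction}}\label{s5}

\subsection{Proof of Proposition \ref{linear}}
We first show that, in operator norm,
\begin{equation}\label{additive}
L=I-\sum_iT_i+o(1).
\end{equation}
Let $\|v\|,\|w\|\le1$. In \eqref{deriv} with $u=\sigma$, replace $\sigma^s$ by $\sum_jW_j^s$ for $s=p,\,p-1,\,p-2$. By \eqref{powers} with a small $t>0$, the error is $o(1)$ uniformly in $v$ and $w$. The diagonal terms add up to $\sum_i\langle T_iv,w\rangle$. For $i\ne j$, H\"older's inequality for the measure $|x-y|^{-\mu}dx\,dy$ gives
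\begin{align*}
|D(W_i^p,W_j^{p-2}vw)|&\le D(W_i^p,W_j^p)^{1-\frac2p}\,D(W_i^p,|vw|^{p/2})^{\frac2p},\\
|D(W_i^{p-1}v,W_j^{p-1}w)|&\le D(W_i^p,W_j^p)^{1-\frac1p}\,D(|v|^p,|w|^p)^{\frac1p}.
\end{align*}
The last factor in each line is bounded. Since $a<p$, \eqref{pot} and Proposition \ref{integrals} give
\[
D(W_i^p,W_j^p)=\beta\int W_i^aW_j^p\le\beta\int M^pm^a\lesssim Q^a\to0 .
\]
This proves \eqref{additive}.

Next let $K,K'$ be compact operators on $H$, and let $i\ne j$. By \eqref{equiv}, $Kg_i^{-1}g_j\to0$ strongly, hence uniformly on compact sets. Therefore $\|Kg_i^{-1}g_jK'\|\to0$. So the product of $T_i$ or $P_i$ with $T_j$ or $P_j$ tends to zero in norm. Together with \eqref{additive}, this gives $P_iL=P_i(I-T_i)+o(1)=o(1)$. On expanding the product, it also gives
\begin{equation}\label{product}
\prod_{i=1}^\kappa(I-T_i+P_i)=L+\sum_{i=1}^\kappa P_i+o(1).
\end{equation}
Each factor is unitarily equivalent to $I-T+P$. If $P_i\rho=0$ for all $i$, Proposition \ref{spectrum} therefore yields $c^\kappa\|\rho\|\le\|L\rho\|+o(1)\|\rho\|$, and the proposition follows. \qed

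\subsection{Proof of Proposition \ref{interaction}}\label{ss52}
Since $f=G(\sigma)-\sum_jG(W_j)$, identity \eqref{pot} gives
\begin{equation}\label{split}
\langle f,v\rangle=D(h,\sigma^{p-1}v)+\beta\int kv\qquad\text{for }v\in H,
\end{equation}
where
\[
h=\sigma^p-\sum_jW_j^p=\sum_jW_j\big(\sigma^{p-1}-W_j^{p-1}\big),\qquad
k=\sum_jW_j^a\big(\sigma^{p-1}-W_j^{p-1}\big).
\]

\emph{Step 1. The upper bound.} In the sum defining $k$, use \eqref{mvt} for the largest bubble and $W_j\le m$ for the others. This gives
\[
0\le k\lesssim M^{q-2}m+M^{p-1}m^a\lesssim M^{q-1-\theta}m^\theta .
\]
We have $p>2$, and hence $q-1=a+p-1>2\theta$. So Proposition \ref{integrals} applies with $(s,t)=(p,1)$ and with $(s,t)=(q-1,\theta)$, and yields
\begin{equation}\label{bounds}
\|h\|_{q/p}\lesssim Q,\qquad\|k\|_{q/(q-1)}\lesssim Q^\theta .
\end{equation}
By \eqref{split}, Proposition \ref{HLS} and the H\"older and Sobolev inequalities, $\|f\|\lesssim Q^\theta$.

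\medskip
\emph{Step 2. The choice of the bubble.} Pass to a subsequence along which the order of $\lambda_1,\dots,\lambda_\kappa$ is fixed and $Q_{ij}/Q\to c_{ij}=c_{ji}\in[0,1]$ for all $i\ne j$. Call $i$ \emph{active} if $c_{ij}>0$ for some $j\neq i$. Active indices exist, because $\max c_{ij}=1$. Among them choose one with the largest $\lambda_i$. Relabel it as $i=1$, and normalize $W_1=W$. After a further extraction, each point $z_j$ in \eqref{frame} converges or tends to infinity. We claim that
\begin{equation}\label{pointwise}
W_j/Q\to\alpha c_{1j}\quad\text{almost everywhere, for every }j\ge2.
\end{equation}
If $c_{1j}>0$, then $j$ is active, so $\lambda_j\le1$. Since $Q_{1j}\to0$, the first formula in \eqref{frame} forces $|z_j|\to\infty$, and the quotient in the second formula tends to $1$. If $c_{1j}=0$, it is enough to note that this quotient has a finite limit for all $x$, with at most one exception. This proves \eqref{pointwise}.

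\medskip
\emph{Step 3. The lower bound.} Put $\eta=Q+Q^a$. Then $Q^\theta\le\eta\le2Q^\theta$, and $Q/\eta$ has a limit $\tau\in[0,1]$. Since the index $1$ is active, the numbers
\[
A=\sum_{j\ge2}\alpha c_{1j},\qquad B=\sum_{j\ge2}(\alpha c_{1j})^a
\]
are positive. By \eqref{pointwise}, at almost every fixed point we have $\sigma=W+AQ+o(Q)$ and $W_j=\alpha c_{1j}Q+o(Q)$ for $j\ge2$. Hence, almost everywhere,
\begin{equation}\label{limits}
\frac h\eta\to\tau pAW^{p-1},\qquad
\frac k\eta\to\tau(p-1)AW^{q-2}+(1-\tau)BW^{p-1}.
\end{equation}
A bounded sequence in $L^r$, $1<r<\infty$, which converges almost everywhere converges weakly to the same limit. By \eqref{bounds}, the limits \eqref{limits} therefore hold weakly in $L^{q/p}$ and in $L^{q/(q-1)}$, respectively.

We test \eqref{split} with the dilation mode $Z$ from \eqref{modes}. Since $|Z|\lesssim W$, we have $|(\sigma^{p-1}-W^{p-1})Z|\lesssim h$. Thus $\sigma^{p-1}Z\to W^{p-1}Z$ strongly in $L^{q/p}$, and we may pass to the limit in $\langle f,Z\rangle/\eta$. Differentiating the first identity in \eqref{pot} with respect to $\lambda$ gives $p\,|x|^{-\mu}\ast(W^{p-1}Z)=a\beta W^{a-1}Z$, so that $p\,D(W^{p-1},W^{p-1}Z)=a\beta\int W^{q-2}Z$. As $a+p-1=q-1$, we find
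\begin{equation}\label{force}
\frac{\langle f,Z\rangle}{\beta\eta}\to\tau(q-1)A\int W^{q-2}Z+(1-\tau)B\int W^{p-1}Z .
\end{equation}

Both integrals are negative. Indeed, for $\frac q2<s<q$ we have $\int W[0,\lambda]^s=\lambda^{\frac{N-2}2(s-q)}\int W^s<\infty$. Differentiation at $\lambda=1$ gives
\[
s\int W^{s-1}Z=\frac{N-2}2\,(s-q)\int W^s<0,
\]
and both $s=q-1$ and $s=p$ lie in this range. So the limit in \eqref{force} is strictly negative. Since $Z=P_1Z$, we conclude that $Q^\theta\le\eta\lesssim|\langle f,Z\rangle|\lesssim\|P_1f\|$. \qed

\end{document}
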